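\documentclass{llncs}

\usepackage{amssymb,amsmath}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\eps{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Optimal Bounds on the Continuity Modulus and the Entropy of Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the continuity modulus of a Gaussian process can be on
the convex hull of a class with a given metric structure. If the class is a
union of $m$ sets of Gaussian width at most $\gamma$, the modulus at scale
$\delta$ is at most $3\gamma+4\delta\sqrt{m-1}$. For every class and every
scale, the best bound of this form is attained, up to an absolute constant, by a
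bi-Lipschitz copy of the class. The same quantity yields matching upper and
lower bounds on the entropy of convex hulls. In particular, we find the largest
modulus and entropy that are compatible with an arbitrary bound on the covering
numbers of the base class. The upper bound extends to Rademacher processes and
gives a data-dependent generalization bound.
\end{abstract}

\section{Introduction}
Boosting and convex aggregation select a function from the convex hull of a base
class $\F$, so one wants to read the complexity of the hull from $\F$ itself.
For metric entropy, this problem goes back to Dudley \cite{dudley87}. Sharp
rates are known for polynomial covering numbers \cite{bp90,carl97}, for
polynomial entropy \cite{ckp99}, in the critical cases \cite{gao01,cs02,gao14}
and on Lorentz scales \cite{steinwart04,chp13,chr14}; see also \cite{cgy17}.
These results use only the covering numbers of $\F$, and their optimality is
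shown by examples with particular rates of growth.

Rates of learning are governed by local quantities, such as the continuity
modulus $\omega$ of the isonormal Gaussian process. Bousquet, Koltchinskii and
Panchenko \cite{bkp02} proved that
\begin{equation}\label{eq:bkp}
\omega(\conv\F,\delta)\leq\inf_{\eps>0}
\left(2\omega(\F,\eps)+\delta\sqrt{N(\F,\eps)}\right),
\end{equation}
where $N$ is the covering number, and they observed that this loses a logarithm
when $N$ is polynomial. For a finite class, the sharp bound in terms of
cardinality and diameter is due to Bellec \cite{bellec19}, who extended the
case of the $\ell_1$ ball \cite{glmp07}. Recent work relates local widths,
entropy, intrinsic volumes and small ball probabilities to one another
\cite{mourtada23,pz26,mourtada26}. Our concern is the passage from a set to its
hull.

We replace the right-hand side of (\ref{eq:bkp}) by a quantity
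$\Omega(\F,\delta)$, defined by splitting $\F$ into pieces of small Gaussian
width. Up to an absolute constant, it is never larger than (\ref{eq:bkp}) or
than any bound that uses only covering numbers, and it can be smaller than all
of them at once by an unbounded factor. We then prove that it is optimal for
each individual class: $\Omega(\F,\delta)$ is equivalent to the largest value of
$\omega(\conv\phi(\F),\delta)$ over all $1$-Lipschitz maps $\phi$ into Hilbert
space.

We also prove the upper bound for Rademacher processes and apply it to learning
in a convex hull. Finally, we determine the largest entropy of $\conv\phi(\F)$
at every scale. No regularity of the covering numbers is assumed anywhere.

\section{Continuity Modulus on Convex Hulls}
Throughout, $\F$ is a nonempty totally bounded subset of a real Hilbert space
$\H$, and $W$ is the isonormal process: it is centered Gaussian with
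$\E W(f)W(g)=\langle f,g\rangle$. An expected supremum over an infinite set is
the supremum of those over its finite subsets. We write
\[
s(A)=\E\sup_{f\in A}W(f)\,,\qquad
w(A)=\E\sup_{f,g\in A}\abs{W(f)-W(g)}=2s(A)\,,
\]
and call $w(A)$ the width of $A$. With $U_\delta$ the closed ball of radius
$\delta$ about the origin, the continuity modulus is
\[
\omega(A,\delta)=\E\sup_{f,g\in A,\ \norm{f-g}\leq\delta}\abs{W(f)-W(g)}
=s\big((A-A)\cap U_\delta\big)\,.
\]
Let $N(A,\eps)$ be the least number of closed balls of radius $\eps$, centered
in $A$, that cover $A$, and let $H(A,\eps)=\log N(A,\eps)$. A set is
$\eps$-separated if its mutual distances exceed $\eps$. A \emph{contraction} is
a $1$-Lipschitz map into a Hilbert space; it need not be linear. The letter $K$
denotes absolute constants, which may change from one occurrence to the next.

We use the following standard facts \cite{lt91,blm13,vershynin18}.
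\begin{itemize}
\item $w(\conv A)=w(A)$ and $\diam A\leq 2w(A)$. If $A$ is convex, then
$\omega(A,\delta)/\delta$ is non-increasing in $\delta$.
\item (Sudakov--Fernique.) Contractions do not increase $s$ or $w$.
\item (Sudakov.) If $A$ is $\eps$-separated, then $\eps\sqrt{\log|A|}\leq Kw(A)$.
\item (Concentration.) If $A\subset U_\sigma$, then
$\Prob(\sup_AW>s(A)+u)\leq e^{-u^2/2\sigma^2}$ for $u>0$. If
$A_1,\ldots,A_p\subset U_\sigma$, then
\begin{equation}\label{eq:union}
s(A_1\cup\dots\cup A_p)\leq\max_i s(A_i)+\sigma\sqrt{2\log p}\,.
\end{equation}
\end{itemize}
We also use Kirszbraun's theorem \cite{bl00}: a contraction defined on a subset
of $\H$ extends to a contraction on $\H$ with the same target space.

For integers $m\geq1$ and for $\delta\geq0$, define
\[
\Gamma_m(\F)=\inf_{\F=\F_1\cup\dots\cup\F_m}\ \max_{i\leq m}w(\F_i)\,,\qquad
\Omega(\F,\delta)=\inf_{m\geq1}\left(\Gamma_m(\F)+\delta\sqrt{m-1}\right).
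\]
Both quantities are monotone under inclusion, and contractions do not increase
them. For $\delta>0$ we have, with $S$ ranging over finite subsets of $\F$,
\begin{equation}\label{eq:finite}
\Gamma_m(\F)=\sup_S\Gamma_m(S)\,,\qquad
\Omega(\F,\delta)=\sup_S\Omega(S,\delta)\,.
\end{equation}
The first identity follows from the compactness of $\{1,\ldots,m\}^{\F}$. The
second follows from the first, because the sets $S$ form a directed family and
only finitely many $m$ have $\delta\sqrt{m-1}$ below a given bound.

\subsection{Main Result}
\begin{theorem}\label{th:upper}
For all $\delta\geq0$ and $m\geq1$,
\[
\omega(\conv\F,\delta)\leq3\,\Gamma_m(\F)+4\delta\sqrt{m-1}\,.
\]
In particular, $\omega(\conv\F,\delta)\leq4\,\Omega(\F,\delta)$.
\end{theorem}
\begin{proof}
We may assume that $\F$ is finite and that $m\geq2$. Write
$\F=\F_1\cup\dots\cup\F_m$ with nonempty pieces of width at most
$\gamma=\Gamma_m(\F)$, and choose $f_i\in\F_i$. Let $L$ be the span of the
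vectors $f_i-f_1$, so that $\dim L\leq m-1$. The sets $A_i=\conv(\F_i-\F_i)$ are
convex and symmetric, and $s(A_i)\leq\gamma$.

Any $h\in\conv\F-\conv\F$ can be written as
$\sum_i\lambda_ix_i-\sum_i\lambda_i'x_i'$, where $\lambda,\lambda'$ are
probability vectors and $x_i,x_i'\in\conv\F_i$. Then
\[
h=\sum_i(\lambda_i-\lambda_i')f_i
+\sum_i\big(\lambda_i(x_i-f_i)+\lambda_i'(f_i-x_i')\big)
\in L+\sum_i(\lambda_i+\lambda_i')A_i\,.
\]
The integers $k_i=\lceil m(\lambda_i+\lambda_i')\rceil$ have sum at most $3m$.
Hence
\begin{equation}\label{eq:cover}
\conv\F-\conv\F\subset\bigcup_k\,(L+C_k)\,,\qquad C_k=\sum_i\frac{k_i}{m}A_i\,,
\end{equation}
where $k$ ranges over the vectors of $m$ nonnegative integers with sum at most
$3m$. There are $\binom{4m}{m}\leq(256/27)^m$ such vectors, and
$s(C_k)\leq3\gamma$ for each of them.

Let $\Pi$ be the orthogonal projection onto $L^\perp$. If $\norm h\leq\delta$,
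then $h-\Pi h\in L\cap U_\delta$ and $\Pi h\in(\Pi C_k)\cap U_\delta$ for some
$k$. We have $s(L\cap U_\delta)\leq\delta\sqrt{m-1}$ and
$s(\Pi C_k)\leq3\gamma$, so (\ref{eq:union}) gives
\[
\omega(\conv\F,\delta)\leq\delta\sqrt{m-1}+3\gamma+\delta\sqrt{2m\log(256/27)}\,.
\]
It remains to note that $2m\leq4(m-1)$ and $4\log(256/27)<9$.\qed
\end{proof}

Projecting away a finite-dimensional subspace is the idea of \cite{bkp02}.
Discretizing the weights is in the spirit of Maurey's empirical method
\cite{pisier81}, which also underlies \cite{bellec19}. Here the weights are
rounded upwards, which gives the exact inclusion (\ref{eq:cover}) and lets us
apply the union bound at radius $\delta$.

The balls of a minimal $\eps$-net show that
$\Gamma_{N(\F,\eps)}(\F)\leq2\omega(\F,\eps)$. Thus Theorem \ref{th:upper}
contains (\ref{eq:bkp}), up to a factor of $4$.

\subsection{Optimality}
\begin{theorem}\label{th:lower}
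For every $\F$ and every $\delta>0$,
\[
\frac1{400}\,\Omega(\F,\delta)\leq\sup_\phi\,\omega(\conv\phi(\F),\delta)
\leq4\,\Omega(\F,\delta)\,,
\]
where $\phi$ ranges over the contractions of $\F$. Moreover, there is a map
$\Phi$ with
\[
\norm{f-g}/\sqrt2\leq\norm{\Phi(f)-\Phi(g)}\leq\norm{f-g}\qquad(f,g\in\F)
\]
such that $\omega(\conv\Phi(\F),\delta)\geq\Omega(\F,\delta)/K$.
\end{theorem}
So, up to a constant, $\Omega$ is the smallest upper bound on the modulus of the
hull that is stable under bi-Lipschitz changes of the base class. The proof
rests on the following alternative. Its two greedy selections are of the
Vitali and Whitney type, and the use of separated balls is familiar from the
theory of majorizing measures \cite{talagrand21}.

\begin{lemma}\label{le:alt}
Let $\F$ be finite, $m\geq1$ and $\gamma>0$. If $\Gamma_{23m}(\F)>21\gamma$,
there are disjoint sets $A_1,\ldots,A_m\subset\F$ and a contraction $\phi$ of
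their union such that the sets $\phi(A_k)$ lie in mutually orthogonal subspaces
and each has width $\gamma/8$.
\end{lemma}
\begin{proof}
It suffices to find disjoint sets $A_k$ and contractions $\phi_k$ of $A_k$ such
that $w(\phi_k(A_k))\geq\gamma/8$ and
\begin{equation}\label{eq:sep}
\norm{\phi_k(f)}+\norm{\phi_l(g)}\leq\norm{f-g}
\qquad(f\in A_k,\ g\in A_l,\ k\neq l)\,.
\end{equation}
Indeed, we can then multiply each $\phi_k$ by a factor at most $1$ and place the
ranges in orthogonal subspaces.

Let $B(f,r)=\{g\in\F:\norm{g-f}\leq r\}$. Since $w(\F)>\gamma$, the number
\[
\rho(f)=\min\{r\geq0:\ w(B(f,r))\geq\gamma\}
\]
is well defined and positive for each $f\in\F$.

\emph{Step 1.} Select $g_1,\ldots,g_a$ as follows. The point $g_k$ minimizes
$\rho$ among the $f\in\F$ that satisfy $\norm{f-g_l}>4\rho(f)$ for all $l<k$,
and we stop when there is no such $f$. Then $\rho(g_k)$ is non-decreasing, so
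\[
\norm{g_k-g_l}>4\max(\rho(g_k),\rho(g_l))\qquad(k\neq l)\,.
\]
If $a\geq m$, the sets $A_k=B(g_k,\rho(g_k))$ and the maps $\phi_k(f)=f-g_k$,
$k\leq m$, have the required properties. Assume from now on that $a<m$. By the
stopping rule, every $f\in\F$ is within distance $4\rho(f)$ of some $g_k$.

\emph{Step 2.} Select $f_1,f_2,\ldots$ until $\F$ is covered by the balls
$B_i=B(f_i,\rho_i/2)$, where $\rho_i=\rho(f_i)$ and $f_i$ maximizes $\rho$
outside the earlier balls. Then
\[
w(B_i)<\gamma\,,\qquad
\norm{f_i-f_j}>\max(\rho_i,\rho_j)/2\geq(\rho_i+\rho_j)/4\quad(i\neq j)\,.
\]
Give the index $i$ the weight $p_i=\exp(-\gamma^2/\rho_i^2)<1$.

Suppose that $\sum_ip_i\geq8m$. We can form disjoint index sets
$I_1,\ldots,I_m$, each of total weight in $[7,8)$. Put $A_k=\{f_i:i\in I_k\}$
and $\phi_k(f_i)=\rho_ie_i/4$, with $(e_i)$ orthonormal. These maps are
contractions and satisfy (\ref{eq:sep}). A standard normal variable $Z$ obeys
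\[
\Prob(Z>x)\geq(2\pi)^{-1/2}e^{-(x+1)^2/2}\geq e^{-x^2}/7\qquad(x\geq0)\,.
\]
By independence, $\max_{i\in I_k}\rho_iW(e_i)>\gamma$ with probability at least
$1-1/e$. Likewise, the minimum is below $-\gamma$ with probability at least
$1-1/e$. Both events occur with probability at least $1-2/e>1/4$, so
$w(\phi_k(A_k))\geq\gamma/8$, as required.

\emph{Step 3.} We show that the remaining case $\sum_ip_i<8m$ is impossible.
Attach each $i$ to a point $g_k$ with $\norm{f_i-g_k}\leq4\rho_i$. Let each
index of weight above $1/e$ form a group on its own. For each $k$, split the
other indices attached to $g_k$ greedily into groups of total weight at most
$1$, all but at most one of which have weight above $1-1/e>1/e$. The number of
groups is at most $8em+a\leq23m$.

Let $I$ be a group of the second kind, attached to $g_k$, and put
$\xi_i=\sup_{f\in B_i}W(f-g_k)$ for $i\in I$. We have $\E\xi_i<\gamma/2$ and
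$B_i-g_k\subset U_{5\rho_i}$. For $x\geq1$, concentration gives
\[
\Prob\Big(\max_{i\in I}\xi_i>\gamma/2+\gamma\sqrt{50x}\Big)
\leq\sum_{i\in I}p_i^x\leq e^{1-x}\,.
\]
Hence $\E(\max_I\xi_i-\gamma/2)_+^2\leq100\gamma^2$, and $\bigcup_{i\in I}B_i$
has width at most $21\gamma$. For a group of the first kind the width is less
than $\gamma$. Thus $\Gamma_{23m}(\F)\leq21\gamma$, a contradiction.\qed
\end{proof}

The next lemma says that finitely many linear constraints have little effect on
the width of a convex set of small radius. We shall use it three times.

\begin{lemma}\label{le:section}
Let $C$ be a compact symmetric convex subset of a finite-dimensional space, and
let $E$ be a subspace of codimension at most $k$. If $T$ is a linear map into
$\H$ with $TC\subset U_\delta$, then
\[
s(TC)\leq5\,s\big(T(C\cap E)\big)+4\delta\sqrt k\,.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the quotient map with kernel $E$. By the usual comparison of volumes,
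there is $V\subset C$ with $|V|\leq5^k$ and $QC\subset QV+\frac12QC$. So for
each $x\in C$ there are $v\in V$ and $y\in C$ with $x-v-y/2\in E$. This vector
also belongs to $\frac52C$. Therefore
$C\subset V+\frac12C+\frac52(C\cap E)$, and
\[
s(TC)\leq\delta\sqrt{2k\log5}+\tfrac12s(TC)+\tfrac52s\big(T(C\cap E)\big)\,.
\]
Rearranging gives the result.\qed
\end{proof}

\begin{lemma}\label{le:linear}
If $A$ is convex and $T$ is a linear contraction, then
$\omega(TA,\delta)\leq17\,\omega(A,\delta)$ for all $\delta>0$.
\end{lemma}
\begin{proof}
We may assume that $A$ is a polytope in $\R^d$. Put $C=A-A$ and
$x=s(C\cap U_\delta)$. If $x<\delta/2$, then $C$ contains no vector of norm
$\delta$. In this case $C\subset U_\delta$ and
$\omega(TA,\delta)\leq w(A)=x$.

Otherwise, let $k=\lfloor x^2/\delta^2\rfloor+2\leq9x^2/\delta^2$. By Gordon's
theorem \cite{gordon88}, a closed subset $Y$ of the unit sphere with
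$s(Y)<\sqrt{k-1}$ is disjoint from some subspace $E$ of codimension at most $k$.
Applying this to the unit vectors of $\delta^{-1}C$, we get
$C\cap E\subset U_\delta$, and so $s(T(C\cap E))\leq x$. Lemma \ref{le:section},
applied to $\{y\in C:\norm{Ty}\leq\delta\}$, gives
$\omega(TA,\delta)\leq5x+12x$.\qed
\end{proof}

\begin{proof}[of Theorem \ref{th:lower}]
The upper bound follows from Theorem \ref{th:upper}, since contractions do not
increase $\Omega$. For the lower bound, assume that $|\F|\geq2$ and put
$x=\Omega(\F,\delta)\leq w(\F)$. By convexity,
\[
\omega(\conv\F,\delta)\geq w(\F)\min(1,\delta/\diam\F)\,.
\]
So the identity map suffices if $x=\infty$. It also suffices if $x<10\delta$,
since the right-hand side is at least $\min(w(\F),\delta/2)\geq x/20$. By
(\ref{eq:finite}) and Kirszbraun's theorem, it remains to treat a finite $\F$
with $x\geq10\delta$.

Let $m=\lfloor x^2/(100\delta^2)\rfloor\geq x^2/(200\delta^2)$. Then
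$\delta\sqrt{23m}<x/2$, and hence $\Gamma_{23m}(\F)>x/2$. Apply Lemma
\ref{le:alt} with $\gamma=x/50$, and extend $\phi$ to $\F$. Each $\phi(A_k)$ has
width $x/400$ and diameter at most $x/200$. The set
\[
Y=\frac1m\sum_{k=1}^m\big(\phi(A_k)-\phi(A_k)\big)
\subset\conv\phi(\F)-\conv\phi(\F)
\]
satisfies $s(Y)=x/400$. By orthogonality, its elements have norm at most
$x/(200\sqrt m)\leq\delta$. Thus $\omega(\conv\phi(\F),\delta)\geq x/400$.

For the last assertion, take $\Phi(f)=(f,\phi(f))/\sqrt2$ and apply Lemma
\ref{le:linear} to the projection onto the second coordinate.\qed
\end{proof}

\subsection{Examples}
We first evaluate $\Omega$ when only covering numbers are known. Let
$M:(0,\infty)\to\{1,2,\ldots\}$ be any non-increasing function that equals $1$
for large arguments. Let $\C(M)$ be the family of classes with
$N(\F,u)\leq M(u)$ for all $u>0$. This family is stable under contractions.
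Define
\[
J_m(\eps)=\int_\eps^\infty\log_+^{1/2}\frac{M(u)}m\,du\,,\qquad
\Psi_M(\eps,\delta)=\inf_{m\geq1}\left(J_m(\eps)+\delta\sqrt{m-1}\right),
\]
where $\log_+=\max(\log,0)$. Dividing the covering numbers by a budget inside
the logarithm has a precedent in Steinwart's entropy inequality
\cite[Theorem 1.1]{steinwart04}.

\begin{lemma}\label{le:cov}
(a) If $\F\in\C(M)$, then $\Omega(\F,\delta)\leq K\Psi_M(0,\delta)$.

\noindent(b) There is $T\in\C(M)$ with $\Omega(T,\delta)\geq\Psi_M(0,\delta)/K$
for all $\delta$. For each integer $l$, it contains a $2^{-l-1}$-separated set
$T_l$ with $\Omega(T_l,\delta)\geq\Psi_M(2^{-l},\delta)/K$ for all $\delta$.
\end{lemma}
\begin{proof}
(a) Dudley's entropy bound gives $\Gamma_1(\F)\leq KJ_1(0)$. It is therefore
enough to prove $\Gamma_{3m}(\F)\leq KJ_m(0)$ for $m\geq2$. A subset of $\F$ has
covering numbers at most $M(u/2)$, so by (\ref{eq:finite}) we may assume that
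$\F$ is finite. We may also assume that $|\F|>2m$.

Take minimal $2^{-j}$-nets of $\F$, of cardinalities $N_j$. Let $j_0$ be the
last index with $N_j\leq2m$, and stop at a level where the net is all of $\F$.
For $j>j_0$, link each point of the $j$-th net to a nearest point of the
preceding net. Order $\F$ so that, for each node of the resulting forest, its
descendants in the last level form an interval. Level $j$ then divides $\F$ into
at most $N_j$ intervals.

Cut $\F$ between all the intervals of level $j_0$. For each $j>j_0$, also cut
after every $q_j$-th interval of level $j$, where
$q_j=\lceil2^{j-j_0}N_j/m\rceil$. This produces at most
$2m+\sum_{j>j_0}m2^{j_0-j}\leq3m$ pieces. Each piece has a single root and at
most $q_j$ ancestors at level $j$. By chaining along the links, its width is at
most
\[
K\sum_{j>j_0}2^{-j}\sqrt{\log q_j}
\leq K2^{-j_0}+K\sum_{j>j_0}2^{-j}\log^{1/2}\frac{N_j}m\leq KJ_m(0)\,.
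\]
In the last step we used $N_{j_0+1}>2m$ to absorb the first term.

(b) For $j\in\mathbb Z$, let $n_j$ be the largest power of $2$ not exceeding
$M(2^{-j})$. Fix $j_0$ with $n_{j_0}=1$. With orthonormal vectors $e_{j,i}$, let
$T$ consist of the points
\[
\sum_{j>j_0}2^{-j-1}e_{j,\lfloor n_jt\rfloor}\,,\qquad t\in[0,1)\,.
\]
The value of $\lfloor n_jt\rfloor$ divides $T$ into $n_j$ cells of level $j$,
and these partitions are nested. Each cell has diameter less than $2^{-j-1}$,
and distinct cells are more than $2^{-j-1}$ apart. In particular, $T\in\C(M)$.
Let $T_l$ contain one point from each cell of level $l$.

A consequence of the majorizing measure theorem \cite[Chapter 3]{talagrand21} is
that every probability measure $\mu$ on a finite set $A$ satisfies
\begin{equation}\label{eq:mm}
\min_{f\in A}\int_0^\infty\log^{1/2}\frac1{\mu(f+U_u)}\,du\leq Kw(A)\,.
\end{equation}
If $T_l$ is a union of $m$ sets, one of them, say $A$, has at least $n_l/m$
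points. Let $\mu$ be uniform on $A$. For $j\leq l$ and
$2^{-j-2}<u\leq2^{-j-1}$, we have $\mu(f+U_u)\leq m/n_j$ for all $f\in A$. Also,
$n_j\geq\max(M(4u)/2,M(4u)^{1/2})$. Hence (\ref{eq:mm}) gives
\[
K\Gamma_m(T_l)\geq J_{2m}(2^{-l})\,,\qquad K\Gamma_1(T_l)\geq J_1(2^{-l})\,.
\]
Letting $l\to\infty$ gives the same bounds for $T$, with $0$ in place of
$2^{-l}$. Both claims follow, since $2m-1\leq3(m-1)$ for $m\geq2$.\qed
\end{proof}

Together with Theorems \ref{th:upper} and \ref{th:lower}, the lemma gives the
following.
\begin{corollary}\label{co:cov}
For every $M$ as above and every $\delta>0$,
\[
K^{-1}\Psi_M(0,\delta)\leq\sup_{\F\in\C(M)}\omega(\conv\F,\delta)
\leq K\Psi_M(0,\delta)\,.
\]
\end{corollary}
For $p$ points of diameter at most $1$, the choices $m=\lceil\delta^{-2}\rceil$
and $m=p$ recover the bound of \cite{bellec19}, up to a constant.

\begin{example}\label{ex:poly}
If $N(\F,u)\leq\max(1,u^{-V})$ for all $u>0$, then
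\[
\omega(\conv\F,\delta)\leq K\,V^{V/(4+2V)}\,\delta^{2/(2+V)}\,.
\]
\end{example}
\begin{proof}
Here $J_m(0)\leq\sqrt V\,m^{-1/V}$. Take
$m=\lceil(\sqrt V/\delta)^{2V/(2+V)}\rceil$.\qed
\end{proof}
This order in $\delta$ was known through the entropy of the hull \cite{bp90}.
The authors of \cite{bkp02} noted the lack of a simple proof that avoids this
entropy, and the argument above provides one.

\begin{example}
Let $a_k=\log^{-1/2}(k+1)$ and
$\F=\{0\}\cup\{a_ke_{i,k}:1\leq i,k\leq p\}$, with $(e_{i,k})$ orthonormal and
$p$ large. Let $\delta=p^{-1/2}$. Then $\Omega(\F,\delta)\leq K$. In contrast,
the bound (\ref{eq:bkp}) is at least $K^{-1}(\log p/\log\log p)^{1/2}$, and any
bound valid on all of $\C(M)$, for $M=N(\F,\cdot)$, is at least
$K^{-1}\log\log p$.
\end{example}
\begin{proof}
Splitting $\F$ according to $i$ gives $\Gamma_p(\F)\leq K$. Next, observe that
\[
N(\F,u)\geq p\,\abs{\{k\leq p:a_k>u\}}\,.
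\]
Put $k_0=\lceil\log p\rceil$. If $\eps<a_{k_0}$, then
$\delta\sqrt{N(\F,\eps)}\geq\sqrt{\log p}$. Otherwise
$\omega(\F,\eps)\geq a_{k_0}\sqrt{\log p}/K$. This proves the claim about
(\ref{eq:bkp}).

If $m>p\log p$, then $\delta\sqrt{m-1}\geq\frac12\sqrt{\log p}$. If
$m\leq p\log p$, then $\log(M(u)/m)\geq1/(2u^2)$ for
$\log^{-1/2}p\leq u\leq(4\log\log p)^{-1/2}$, so $J_m(0)\geq K^{-1}\log\log p$.
Now apply Corollary \ref{co:cov}.\qed
\end{proof}

The last example shows that the map in Theorem \ref{th:lower} cannot be omitted,
and that it cannot be chosen independently of $\delta$.
\begin{example}
If $\F$ is a segment of length $1$ and $\delta\leq1$, then
$\omega(\conv\F,\delta)$ is of order $\delta$, while $\Omega(\F,\delta)$ is of
order $\delta^{2/3}$. For each fixed contraction $\phi$, we have
$\omega(\conv\phi(\F),\delta)=o(\delta^{2/3})$ as $\delta\to0$.
\end{example}
\begin{proof}
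The first claim holds because $\Gamma_m(\F)=\sqrt{2/\pi}/m$. For the second, fix
$\eta>0$ and approximate $\phi'$ in $L_1$ by simple functions. This gives a
subspace $L$ of finite dimension $d$ such that the projection of the curve
$\phi$ onto $L^\perp$ has length at most $\eta$. By Dudley's bound, the
projected curve is a union of $m$ arcs of width at most $K\eta/m$. Theorem
\ref{th:upper} then gives
\[
\omega(\conv\phi(\F),\delta)\leq\delta\sqrt d
+K\inf_m\left(\eta/m+\delta\sqrt{m-1}\right)
\leq\delta\sqrt d+K\eta^{1/3}\delta^{2/3}\,,
\]
and $\eta$ is arbitrary.\qed
\end{proof}

\section{Generalization Error Bounds}

\subsection{Results}
Let $\sigma_1,\ldots,\sigma_n$ be independent random signs. For subsets of the
Euclidean space $\R^n$, define $s^R$, $\omega^R$, $\Gamma_m^R$ and $\Omega^R$ as
before, with $\sum_i\sigma_ih_i$ in place of $W(h)$. Orthogonal projections can
increase Rademacher averages, so the proof of Theorem \ref{th:upper} does not
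apply as it stands. The inequality nevertheless remains true.

\begin{theorem}\label{th:rad}
For every bounded $\F\subset\R^n$ and every $\delta\geq0$,
\[
\omega^R(\conv\F,\delta)\leq K\,\Omega^R(\F,\delta)\,.
\]
\end{theorem}
We do not claim an analogue of Theorem \ref{th:lower} in this setting.

Consider now the learning problem of \cite{bkp02}. Let $\G$ be a class of
functions with values in $[0,1]$, subject to the usual measurability conditions.
Let $X_1,\ldots,X_n$, $n\geq3$, be independent with law $P$ and empirical
measure $P_n$, and put $R_n(g)=n^{-1}\sum_i\sigma_ig(X_i)$. Define
\[
\hat\gamma_m=\inf_{\G=\G_1\cup\dots\cup\G_m}\ \max_{k\leq m}\
\E_\sigma\sup_{g,g'\in\G_k}\abs{R_n(g)-R_n(g')}\,.
\]
The decomposition of $\G$ may depend on the sample.

\begin{corollary}\label{co:learn}
Let $g_0\in\conv\G$ and $t>0$. With probability at least $1-2e^{-t}$, every
$\hat g\in\conv\G$ that agrees with $g_0$ on the sample satisfies
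\[
P\abs{\hat g-g_0}\leq K\left(\inf_{m\geq1}\Big(\hat\gamma_m+\frac mn\Big)
+\frac{t+\log\log n}n\right).
\]
\end{corollary}

\subsection{Additional Proofs}
\begin{proof}[of Theorem \ref{th:rad}]
Again we may assume that $\F$ is finite and consider $m\geq2$. The inclusion
(\ref{eq:cover}) holds with $s^R(C_k)\leq3\Gamma_m^R(\F)$. Lemma
\ref{le:section} is valid for $s^R$, because its proof uses only linearity and
the sub-Gaussian bound for a finite maximum. Apply it with
\[
C=\{(y,u)\in L\times C_k:\norm{y+u}\leq\delta\}\,,\quad T(y,u)=y+u\,,\quad
E=\{y=0\}\,.
\]
We obtain
\[
s^R\big((L+C_k)\cap U_\delta\big)\leq15\,\Gamma_m^R(\F)+4\delta\sqrt{m-1}\,.
\]
By Talagrand's concentration inequality \cite[Theorem 4.7]{lt91}, the bound
(\ref{eq:union}) holds for Rademacher averages of symmetric sets, with its last
term multiplied by $K$. The union over $k$ therefore adds at most
$K\delta\sqrt{m-1}$.\qed
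\end{proof}

\begin{proof}[of Corollary \ref{co:learn}]
We use Theorem 2 of \cite{bkp02}, which concerns a class of functions $f$ with
values in $[0,1]$. Suppose that $\psi_n$ is concave and non-decreasing, possibly
depending on the sample, that $\psi_n(0)=0$, and that
$\E_\sigma\sup_{P_nf\leq r}\abs{R_n(f)}\leq\psi_n(\sqrt r)$ for all $r\geq0$.
Let $\hat r$ be the largest solution of $r=\psi_n(\sqrt r)$. Then, with
probability at least $1-2e^{-t}$, all $f$ in the class satisfy
\[
Pf\leq K\big(P_nf+\hat r+(t+\log\log n)/n\big)\,.
\]

Take the functions $f=\abs{g-g_0}$ with $g\in\conv\G$. If $P_nf\leq r$, then
$P_n(g-g_0)^2\leq r$. We apply the contraction principle
\cite[Theorem 4.12]{lt91}, and then Theorem \ref{th:rad} to the vectors
$(g(X_i)/\sqrt n)_{i\leq n}$, $g\in\G$. This shows that
\[
\psi_n(\delta)=K\inf_{m\geq1}\Big(\hat\gamma_m+\delta\sqrt{m/n}\Big)
\]
is a valid majorant. It is concave and non-decreasing. It vanishes at $0$,
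because bounded subsets of $\R^n$ are totally bounded. Finally,
$\hat r\leq K(\hat\gamma_m+\sqrt{\hat rm/n})$ implies
$\hat r\leq K(\hat\gamma_m+m/n)$ for every $m$.\qed
\end{proof}

\section{Entropy of Convex Hulls}

\subsection{Relating Entropy to the Continuity Modulus}
Entropy at scale $\eps$ does not depend on finer details of the class. As in
\cite{bkp02}, we therefore pass to separated subsets. Define
\[
D(\F,\eps)=\sup\left\{\eps^{-2}\,\Omega(S,\eps)^2:\ S\subset\F
\mbox{ is $\eps$-separated}\right\}.
\]
This quantity is finite, is non-increasing in $\eps$, and vanishes for
$\eps\geq\diam\F$. Contractions do not increase it, since a separated subset of
$\phi(\F)$ is the image of a separated subset of $\F$.

\begin{theorem}\label{th:entropy}
For every $\F$ and every $\eps>0$,
\[
\frac1K\int_{K\eps}^\infty D(\F,u)\,\frac{du}u
\leq\sup_\phi H(\conv\phi(\F),\eps)
\leq K\int_{\eps/8}^\infty D(\F,u)\,\frac{du}u\,,
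\]
where $\phi$ ranges over the contractions of $\F$.
\end{theorem}

A large modulus does not by itself imply a large entropy. To close this gap we
compose the map of Theorem \ref{th:lower} with a Gaussian matrix. By the
argument of Johnson and Lindenstrauss \cite{jl84}, the composition is still
Lipschitz on a set that is not too large. By the Dvoretzky--Milman theorem, it
turns width into a Euclidean ball.

Let $\M$ be the set of differences of two finitely supported probability
measures on $\F$, and write $\mu(\phi)=\int\phi\,d\mu$. Then $\M$ is convex and
symmetric, and $\{\mu(\phi):\mu\in\M\}=\conv\phi(\F)-\conv\phi(\F)$.

\begin{lemma}\label{le:ball}
There is an absolute constant $c>0$ with the following property. Let $n$ be an
integer with $1\leq n\leq cD(\F,\eps)$, and let $\psi:\F\to\R^n$ be any map.
Then there is a contraction $\phi:\F\to\R^n$ such that
\[
\{\mu(\phi):\ \mu\in\M,\ \mu(\psi)=0\}\supset\{z\in\R^n:\norm z\leq c\eps\}\,.
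\]
\end{lemma}
\begin{proof}
Let $m=bn$, where $b$ is a large absolute integer, and suppose that $c<1/b$.
There is an $\eps$-separated set $S\subset\F$ with
$\Omega(S,\eps)\geq\eps\sqrt m$. If $|S|>4^m$, replace $S$ by any subset of
$4^m$ points. A decomposition of this subset into at most $m$ pieces has a piece
with at least $2^m$ points, to which Sudakov's inequality applies. In either
case we obtain
\[
|S|\leq4^m\,,\qquad\Omega(S,\eps)\geq\eps\sqrt m/K\,.
\]
Theorem \ref{th:lower} gives a contraction $\theta:S\to\R^d$ with
$\omega(\conv\theta(S),\eps)\geq c_1\eps\sqrt m$, where $c_1>0$ is absolute and
does not depend on $b$.

Let $C$ be the set of $\mu\in\M$ that are supported on $S$ and satisfy
$\norm{\mu(\theta)}\leq\eps$. Put
\[
C_0=\{\mu(\theta):\mu\in C,\ \mu(\psi)=0\}\subset U_\eps\,.
\]
By Lemma \ref{le:section}, $5s(C_0)\geq c_1\eps\sqrt m-4\eps\sqrt n$. For large
$b$, this gives $s(C_0)\geq c_1\eps\sqrt m/10$.

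Let $G$ be an $n\times d$ matrix with independent standard normal entries. The
Dvoretzky--Milman theorem \cite[Theorem 11.3.3]{vershynin18} states, for a
compact symmetric convex set $C_0\subset U_\eps$, that
$GC_0\supset U_{s(C_0)/2}$ with probability at least $3/4$, provided
$Kn\leq s(C_0)^2/\eps^2$. This condition holds for large $b$.

For a fixed vector $z$, concentration gives
$\Prob(\norm{Gz}>5\sqrt m\norm z)\leq e^{-8m}$. The set $S$ has at most $16^m$
pairs, so $\phi=G\theta/(5\sqrt m)$ is a contraction on $S$ with probability at
least $1/2$. Fix a matrix $G$ for which both events occur, and extend $\phi$ to
$\F$ by Kirszbraun's theorem. The conclusion holds with any
$c<\min(1/b,c_1/100)$.\qed
\end{proof}

\begin{proof}[of Theorem \ref{th:entropy}]
\emph{Upper bound.} It suffices to treat $C=\conv\F$. Let $S$ be a maximal
$u$-separated subset of $\F$. Every point of $C$ is within $u$ of $\conv S$. Let
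$Y$ be a maximal $4u$-separated subset of the intersection of $C$ with a ball of
radius $8u$. Moving each point of $Y$ by at most $u$, we obtain a $2u$-separated
subset of $\conv S$ of diameter at most $18u$. By Sudakov's inequality and
Theorem \ref{th:upper},
\[
u\sqrt{\log|Y|}\leq K\omega(\conv S,18u)\leq K\omega(\conv S,u)
\leq K\Omega(S,u)\,.
\]
Hence $H(C,4u)\leq H(C,8u)+KD(\F,u)$. Sum over $u=2^{j-2}\eps$, $j\geq0$, and
use the monotonicity of $D$.

\emph{Lower bound.} Let $c$ be as in Lemma \ref{le:ball}. Fix an absolute
integer $j_0\geq2$ such that $\sum_{j\geq j_0}2^{-j/3}\leq1$ and
$2^{j_0/6}\geq4/c$. Put $D_j=D(\F,2^j\eps)$ for $j\geq j_0$. By monotonicity, it
is enough to prove that $\sum_jD_j\leq K\sup_\phi H(\conv\phi(\F),\eps)$.

Suppose that exactly $q\geq1$ indices satisfy $0<cD_j<1$. Then
$\diam\F>2^{q+1}\eps$, and considering a segment in $\conv\F$ gives
$H(\conv\F,\eps)\geq q\log2$. So the identity map accounts for these indices.

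For the indices with $cD_j\geq1$, round $cD_j$ down to a power of $2$. Let
$n_1<\dots<n_r$ be the distinct values obtained, and let $j_i$ be the last index
that gives $n_i$. Then
\begin{equation}\label{eq:sum}
c\sum_{j:\,cD_j\geq1}D_j\leq2\sum_in_ij_i\,,\qquad n_1+\dots+n_{i-1}<n_i\,.
\end{equation}
Apply Lemma \ref{le:ball} for $i=1,\ldots,r$ in turn, at scale $2^{j_i}\eps$, in
dimension $n_i$, and with $\psi=(\phi_1,\ldots,\phi_{i-1})$ padded by zeros. We
obtain contractions $\phi_i:\F\to\R^{n_i}$. For every $z\in\R^{n_i}$ with
$\norm z\leq c2^{j_i}\eps$, we can fix $\mu_{i,z}\in\M$ such that
\[
\mu_{i,z}(\phi_i)=z\,,\qquad\mu_{i,z}(\phi_l)=0\quad(l<i)\,.
\]
Put $\lambda_i=2^{-j_i/3}$. Since $\sum_i\lambda_i\leq1$, the map
$\phi=(\lambda_1\phi_1,\ldots,\lambda_r\phi_r)$ is a contraction. Let $Y_i$ be a
maximal $4\eps\lambda_i^{-2}$-separated subset of the ball of radius
$c2^{j_i}\eps$ in $\R^{n_i}$. Comparing volumes gives
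\[
|Y_i|\geq(c2^{j_i/3}/4)^{n_i}\geq2^{n_ij_i/6}\,.
\]

For $z\in Y_1\times\dots\times Y_r$, let
$\mu_z=\sum_i\lambda_i\mu_{i,z_i}\in\M$. If $z$ and $z'$ first differ in
position $i$, then the $i$-th block of $\mu_z(\phi)-\mu_{z'}(\phi)$ equals
$\lambda_i^2(z_i-z_i')$. Its norm exceeds $4\eps$. Thus, with
$C=\conv\phi(\F)$, the set $C-C$ contains $\prod_i|Y_i|$ points that are
$4\eps$-separated. On the other hand, $C-C$ is covered by $N(C,\eps)^2$ balls of
radius $2\eps$. Therefore
\[
H(C,\eps)\geq\frac{\log2}{12}\sum_in_ij_i\,,
\]
and (\ref{eq:sum}) completes the proof.\qed
\end{proof}

\subsection{Applications}
We can now find the largest entropy of a convex hull under an arbitrary bound on
the covering numbers of the base class.

\begin{corollary}\label{co:entropy}
Let $E_M(\eps)=\int_\eps^\infty\Psi_M(u,u)^2u^{-3}\,du$. For every $M$ as in
Corollary \ref{co:cov} and every $\eps>0$,
\[
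K^{-1}E_M(K\eps)\leq\sup_{\F\in\C(M)}H(\conv\F,\eps)\leq KE_M(\eps/K)\,.
\]
\end{corollary}
\begin{proof}
Let $S$ be a $u$-separated subset of $\F\in\C(M)$. Then
$N(S,v)\leq M(\max(u,v)/2)$ for all $v$. By Lemma \ref{le:cov}(a),
\[
\Omega(S,u)\leq K\inf_m\left(u\log_+^{1/2}\frac{M(u/2)}m+2J_m(u/2)
+u\sqrt{m-1}\right)\leq K\Psi_M(u/4,u/4)\,.
\]
Conversely, let $T$ be the set of Lemma \ref{le:cov}(b), and choose $l$ with
$2^{-l-2}<u\leq2^{-l-1}$. Then $T_l$ is $u$-separated, and
$K\Omega(T_l,u)\geq\Psi_M(4u,4u)$. Insert these two bounds in Theorem
\ref{th:entropy}.\qed
\end{proof}

The classical estimates correspond to particular choices of $m$. Below, $K_V$
depends only on $V$, and $\eps$ is small.
\begin{example}
The choice $m=1$ gives the inequality of Carl, Kyrezi and Pajor \cite{ckp99}, in
the form
\[
H^{1/2}(\conv\F,\eps)\leq\frac K\eps\int_{\eps/K}^\infty H^{1/2}(\F,u)\,du\,.
\]
If $N(\F,u)\leq\max(1,u^{-V})$, the choice made in Example \ref{ex:poly} gives
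$H(\conv\F,\eps)\leq K_V\eps^{-2V/(2+V)}$, as in \cite{bp90,carl97}. If
$H(\F,u)\leq u^{-V}$ with $0<V<2$, the choice $m=\lceil1/u\rceil$ gives
$H(\conv\F,\eps)\leq K_V\eps^{-2}\log^{1-2/V}(1/\eps)$, as in \cite{ckp99}.
\end{example}
Corollary \ref{co:entropy} shows that optimizing over $m$ gives the right answer
for every $M$, including the critical cases of \cite{gao01,gao14} and functions
$M$ that follow no regular rate.

\end{document}
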